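\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\cG}{\mathcal{G}_{n,k}}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}\ }

\title{The structure of graphs with odd girth at least $2k+1$\\ and minimum degree above $n/(2k-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Wang proved that odd girth at least $2k+1$ and minimum degree $\delta(G)>\frac{4n}{6k-1}$ force an $n$-vertex graph $G$ to be homomorphic to the M\"obius ladder on $4k$ vertices, the third generalized Andr\'asfai graph.

For all $k\ge4$ we treat the whole range $\delta(G)>\frac{n}{2k-1}$, previously understood only for $k=2,3$. We show that $G$ is homomorphic to a generalized Andr\'asfai graph, to one of an explicit list of subdivisions of $K_4$, or, for odd $k$, to one further graph on $6k-6$ vertices. This gives the optimal degree condition for a homomorphism to each generalized Andr\'asfai graph, answers a question of Ebsen and Schacht, and shows that all these graphs are $3$-colorable.
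\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A graph $G$ is {\it homomorphic} to a graph $H$ if some map $V(G)\to V(H)$ sends edges to edges. The {\it odd girth} of $G$ is the length of a shortest odd cycle. A {\it blow-up} of $H$ arises by replacing the vertices by nonempty independent sets and the edges by complete bipartite graphs.

For $\ell\ge1$ and $k\ge2$, the {\it generalized Andr\'asfai graph} $F_{\ell,k}$ has vertices $0,1,\dots,(2k-1)(\ell-1)+1$, and $i<j$ are adjacent if $j-i\equiv1\pmod{2k-1}$. It is vertex-transitive and $\ell$-regular, it has odd girth at least $2k+1$, and $F_{\ell+1,k}$ is not homomorphic to $F_{\ell,k}$ (see \cite[Proposition 2.2]{ES}). The first three of these graphs are $K_2$, $C_{2k+1}$ and the M\"obius ladder $M_{4k}$.

Let $G$ be an $n$-vertex graph with odd girth at least $2k+1$. Andr\'asfai, Erd\H os and S\'os \cite{AES} showed that $G$ is bipartite if $\delta(G)>\frac{2n}{2k+1}$. For $k=2$, work of H\"aggkvist \cite{H}, Jin \cite{J} and Chen, Jin and Koh \cite{CJK} led to the theorem of Brandt and Thomass\'e \cite{BT}: if $\delta(G)>\frac n3$, then $G$ is homomorphic to some $F_{\ell,2}$ or to a so-called Vega graph. For $k=3$, after H\"aggkvist and Jin \cite{HJ} and Brandt and Ribe-Baumann \cite{BR}, Letzter and Snyder \cite{LS} proved that $\delta(G)>\frac n5$ forces a homomorphism to some $F_{\ell,3}$.

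For general $k$, Messuti and Schacht \cite{MS} obtained a homomorphism to $F_{2,k}$ when $\delta(G)>\frac{3n}{4k}$. Recently Lu and Wang took the next step.

\begin{thm}[\cite{LW}]\label{LW}
Let $k\ge2$. An $n$-vertex graph $G$ with odd girth at least $2k+1$ and $\delta(G)>\frac{4n}{6k-1}$ is homomorphic to $F_{3,k}$.
\end{thm}

The natural limit for such results is $\frac{n}{2k-1}$. Ebsen and Schacht \cite{ES} showed that this is the threshold above which $G$ has a homomorphic image of bounded order and odd girth at least $2k+1$. They also showed, using blow-ups of subdivisions of $K_4$, that for $k\ge4$ the graphs $F_{\ell,k}$ do not suffice as images in this range. They asked whether they suffice when $\delta(G)\ge\frac{n}{2k-2}$; the question is repeated in \cite{LW}.

We determine the images needed in the whole range. For integers $a,b,c\ge2$ with $a+b+c=2k+1$, the {\it tetrahedron} $T_{a,b,c}$ is obtained from $K_4$ by replacing the edges of its three perfect matchings by paths of lengths $a$, $b$ and $c$, respectively. It has $4k$ vertices, and is called an $(a,b,c)$-odd-$K_4$ in \cite{BFN}. Its {\it type} is the multiset of residues of $a,b,c$ modulo $4$. A tetrahedron is {\it admissible} if its type is
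\[
\{3,3,3\}\quad(\text{then $k$ is even}),\qquad\text{or}\qquad \{1,3,3\}\ \text{ or }\ \{0,0,3\}\quad(\text{then $k$ is odd}).
\]
For odd $k\ge5$, define $W_k$ as follows. Take a cycle $v_0v_1\dots v_{4k-5}v_0$, with indices modulo $4k-4$. For every $i\equiv0,1\pmod4$ add a vertex $v_i'$ and the edges $v_iv_i'$ and $v_i'v_{i+2k-2}'$. Finally, add the edge $v_i'v_{i+1}'$ for every $i\equiv0\pmod4$.

\begin{thm}\label{main}
Let $k\ge4$, and let $G$ be an $n$-vertex graph with odd girth at least $2k+1$ and $\delta(G)>\frac{n}{2k-1}$. Then $G$ is homomorphic to $F_{\ell,k}$ for some $\ell$, or to an admissible tetrahedron, or $k$ is odd and $G$ is homomorphic to $W_k$.
\end{thm}

Every graph in this list has a blow-up satisfying the hypotheses, and the constant $\frac1{2k-1}$ cannot be lowered (see Section~\ref{sec:proof}). We also find exactly where the exceptional images start to appear.

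\begin{thm}\label{exact}
Let $k$ and $G$ be as in Theorem~\ref{main}. If $G$ is not homomorphic to any $F_{\ell,k}$, then
\[
\delta(G)\le\frac{3n}{6k-4}\ \text{ for even $k$},\qquad \delta(G)\le\frac{n-4}{2k-2}\ \text{ for odd $k$}.
\]
For every $k\ge4$, equality is attained for infinitely many $n$.
\end{thm}

\begin{cor}\label{cor}
Let $k\ge4$, and let $G$ be an $n$-vertex graph with odd girth at least $2k+1$. Put $\alpha_k=\frac3{6k-4}$ for even $k$ and $\alpha_k=\frac1{2k-2}$ for odd $k$.
\begin{itemize}
\item[(i)] If $\ell\ge1$ and $\delta(G)>\max\big\{\frac{\ell+1}{(2k-1)\ell+2},\alpha_k\big\}n$, then $G$ is homomorphic to $F_{\ell,k}$. The constant is best possible for all $k$ and $\ell$.
\item[(ii)] If $\delta(G)\ge\frac n{2k-2}$, then $G$ is homomorphic to $F_{2k-3,k}$.
\item[(iii)] If $\delta(G)>\frac n{2k-1}$, then $G$ is $3$-colorable.
\end{itemize}
\end{cor}

For $k\ge4$, Theorem~\ref{LW} is the case $\ell=3$ of (i). Part (ii) answers the question of Ebsen and Schacht. Part (iii) concerns a question of Letzter and Snyder, which B\"ottcher, Frankl, Mergoni Cecchelli, Parczyk and Skokan \cite{BFMPS} answered for $k\ge5490$, under a slightly weaker degree condition.

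As in \cite{MS,LS,LW}, we pass to an edge-maximal graph and exclude configurations by double counting. Tetrahedra are central in \cite{MS,ES,LW}, and induced hexagons were excluded for $k=3$ in \cite{LS}. The main new tool is an auxiliary graph that records all shortest odd cycles through a vertex.

\subsection{Organization and Notation}

Section~\ref{sec:lemmas} contains three lemmas used throughout. In Section~\ref{sec:cycles} we show that a maximal graph is a blow-up of some $F_{\ell,k}$ or contains a tetrahedron, and in Section~\ref{sec:tetra} we treat the second alternative. The results above are deduced in Section~\ref{sec:proof}.

\medskip
From now on $k\ge4$ and $g:=2k+1$. Let $\cG$ be the set of non-bipartite $n$-vertex graphs $G$ with $\delta(G)>\frac n{2k-1}$ that are edge-maximal subject to having odd girth at least $g$. These graphs are connected.

For $G\in\cG$ we mostly work in the bipartite double cover $B$ of $G$. Its vertex set is $V(G)\times\{0,1\}$, and $(u,i)$ is adjacent to $(v,1-i)$ whenever $uv\in E(G)$. We call $i$ the {\it parity} of $x=(u,i)$, and $\ov x=(u,1-i)$ its {\it antipode}. Let $d$ denote distance in $B$. A walk from $x$ to $\ov x$ projects to an odd closed walk, so
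\begin{equation}\label{girth}
d(x,\ov x)\ge g\quad\text{for all }x\in V(B).
\end{equation}
In particular, a cycle of length $g$ in $G$ lifts to an isometric cycle of length $2g$ in $B$. By maximality, two nonadjacent vertices of $G$ are joined by an even path of length at most $g-3$. Together with \eqref{girth}, this gives
\begin{equation}\label{max}
d(x,y)=3\quad\Longrightarrow\quad d(x,\ov y)=g-3.
\end{equation}
Finally, if $\omega$ is a nonnegative weighting of $V(G)$ and $r>0$, then double counting gives
\begin{equation}\label{count}
\omega(N(x))\le r\text{ for all }x\in V(G)\quad\Longrightarrow\quad \omega(V(G))\le \frac{rn}{\delta(G)}<r(2k-1).
\end{equation}
Thus, given a list of at least $r(2k-1)$ vertices of $B$, some vertex of $B$ has more than $r$ neighbors among the listed vertices and their antipodes. Here and below, neighbors in a list are counted with multiplicity.

\section{Three useful lemmas}\label{sec:lemmas}

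The double cover of $T_{a,b,c}$ is the graph $\Sigma$ formed by the lattice points on the twelve edges of the box $[0,a]\times[0,b]\times[0,c]$, with antipode $\ov p=(a,b,c)-p$. We speak of its {\it corners}, its twelve {\it sides} and its six {\it faces}, the last being cycles. The six paths forming a subdivision of $K_4$ are also called sides. We write $\|\cdot\|$ for the $\ell_1$-norm, and call a lattice path from $p$ to $q$ {\it monotone} if its length is $\|p-q\|$.

A path in $\Sigma$ with at most one corner among its inner vertices is monotone. Two vertices of $\Sigma$ are joined by a monotone path in $\Sigma$, unless they are inner vertices of distinct parallel sides.

\begin{lem}\label{box}
We have $d_\Sigma(p,\ov q)\le g-\|p-q\|$ for all $p,q\in V(\Sigma)$. Consequently, if $G\in\cG$ and $\varphi:\Sigma\to B$ is the lift of a homomorphism $T_{a,b,c}\to G$, then $d(\varphi(p),\varphi(q))\ge\|p-q\|$.
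\end{lem}

\begin{proof}
Suppose that $p,q$ lie on nonparallel sides. Then in each coordinate one of them takes an extreme value, so $d_\Sigma(p,\ov q)=\|p-\ov q\|=g-\|p-q\|$. Otherwise we may assume that both sides are parallel to the first axis. Going from $p$ to $\ov q$ through the better of the faces $x_1=0$ and $x_1=a$ takes $(a-|p_1-q_1|)+(b-|p_2-q_2|)+(c-|p_3-q_3|)$ steps. The second assertion follows from \eqref{girth}.
\end{proof}

So every homomorphic image of a tetrahedron in $G$ is an induced copy, and we regard $\Sigma$ as a subgraph of $B$. We often find tetrahedra in the following way.
\begin{itemize}
\item[$(*)$] Let $v_0v_1\dots v_{2m-1}v_0$ be a closed walk in $G$, and let $s,m-s,g-m\ge2$. If both pairs $v_0,v_m$ and $v_s,v_{s+m}$ are joined by walks of length $g-m$, then $G$ contains $T_{s,m-s,g-m}$.
\end{itemize}

\begin{lem}\label{two}
No $G\in\cG$ contains a tetrahedron with a side of length two.
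\end{lem}

\begin{proof}
Suppose that $G$ contains $T_{a,b,2}$ with $a\ge b$, so that $a\ge4$. The face $x_3=0$ has $4k-2$ vertices, and its antipode is the face $x_3=2$. By \eqref{count}, three vertices of these faces have a common neighbor. By Lemma~\ref{box} they are pairwise at $\ell_1$-distance two. Two such vertices in different faces lie on a vertical line, so all three lie in one face, say $x_3=0$. They cannot be pairwise at distance two along this cycle. Hence $b=2$, and $(s,0,0)$ and $(s,2,0)$ have a common neighbor for some $0<s<a$.

Exchanging the last two coordinates, we also find $0<t<a$ such that $(t,2,0)$ and $(t,2,2)$ have a common neighbor. The walk from $(s,0,0)$ through $(s,2,0)$, $(t,2,0)$ and $(t,2,2)$ to $(a-s,2,2)$ has length $4+|s-t|+|a-s-t|\le a+2=g-2$. This contradicts \eqref{girth}.
\end{proof}

\begin{lem}\label{hex}
If $G\in\cG$, then $B$ has no induced cycle of length six.
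\end{lem}

\begin{proof}
Let $y_0\dots y_5y_0$ be such a cycle, with indices modulo $6$. For $i=0,1,2$, choose by \eqref{max} a path $m_{i,0}\dots m_{i,2k-2}$ from $y_i$ to $\ov{y_{i+3}}$, and put $m_{i+3,t}=\ov{m_{i,2k-2-t}}$. For $s\le t$, apply \eqref{girth} to the walk from $y_{j+3}$ through $y_i$, $m_{i,s}$ and $m_{j,t}$ to $\ov{y_{j+3}}$. This gives
\[
d(m_{i,s},m_{j,t})\ge d_{C_6}(i,j)+|s-t|.
\]
By \eqref{count} with $r=3$, some vertex is adjacent to $m_{i,t}$ for four pairs $(i,t)$. For any two of these pairs, the right-hand side above is even and hence equals two. At most three such pairs can have their second entries in a set of two consecutive integers. It follows that the four pairs are $(i,t\pm1)$ and $(i\pm1,t)$ for some $i$ and some $1\le t\le2k-3$. We may assume that $i=1$.

In $G$, the paths $(m_{0,j})_j$ and $(m_{2,j})_j$ and the edges $y_3y_2$ and $y_5y_0$ form a closed walk of length $4k-2$. Its diagonal pair $m_{0,j},m_{2,j}$ has a common neighbor for each $j\in\{0,t,2k-2\}$. Apply $(*)$ to the positions $0,t$ if $t\ge2$, and to $1,2k-2$ if $t=1$. We obtain a contradiction to Lemma~\ref{two}.
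\end{proof}

\section{Shortest odd cycles through a vertex}\label{sec:cycles}

Let $G\in\cG$ and $z\in V(B)$. By \eqref{girth} and \eqref{max}, $d(z,\ov z)=g$. A {\it meridian} is a shortest path $P=P(0)P(1)\dots P(g)$ from $z$ to $\ov z$. Its {\it reverse} is the meridian $P^*$ with $P^*(t)=\ov{P(g-t)}$. Let $I$ be the set of vertices lying on meridians, and call $\lambda(x)=d(z,x)$ the {\it level} of $x\in I$.

For $x,y\in I$, write $x\le y$ if $d(x,y)=\lambda(y)-\lambda(x)$. This is a partial order, and the antipode reverses it. We say that $x$ and $y$ are {\it opposite}, and write $x\perp y$, if $x\le\ov y$. This relation is symmetric, and it persists when $x$ or $y$ is lowered. The following facts are immediate from the definitions and \eqref{girth}.
\begin{itemize}
\item[(O1)] No vertex other than $z$ is opposite to itself. So only $z$ lies below both of two opposite vertices.
\item[(O2)] If a vertex $x$ of $B$ has neighbors in $I$ of different levels, then these levels are $t-1$ and $t+1$ for some $t$, and $x\in I$ has level $t$.
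\item[(O3)] If $\lambda(w)=2$, $y\ge w$, $y'\perp w$ and $\lambda(y)=\lambda(y')$, then $y$ and $y'$ have no common neighbor. (Otherwise $d(w,\ov w)\le g-2$.)
\end{itemize}

Let $\Gamma(z)$ be the graph on the vertices of level two in which opposite vertices are adjacent. The {\it trace} of $w\in V(\Gamma(z))$ is the nonempty set $A(w)=N(w)\cap N(z)$. Adjacent vertices of $\Gamma(z)$ have disjoint traces by (O1). From \eqref{max} we obtain one more fact.
\begin{itemize}
\item[(O4)] The set $I$ contains every vertex at distance three from $z$, and every vertex $w$ at distance two from $z$ with $N(w)\ne N(z)$. If $w\in V(\Gamma(z))$ and $\alpha\in N(z)\setminus A(w)$, then $w\perp\alpha$, so $\alpha$ lies in the trace of a neighbor of $w$ in $\Gamma(z)$.
\end{itemize}

The next three lemmas show how the graphs $\Gamma(z)$ govern the structure of $G$.

\begin{lem}\label{bip}
Let $G\in\cG$. If $\Gamma(z)$ is bipartite for every $z$, then $G$ is a blow-up of some $F_{\ell,k}$.
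\end{lem}

\begin{lem}\label{tri}
Let $G\in\cG$. If $\Gamma(z)$ is triangle-free, then it is bipartite.
\end{lem}

\begin{lem}\label{tet}
Let $G\in\cG$. If some $\Gamma(z)$ has a triangle, then $G$ contains a tetrahedron.
\end{lem}

Together they give the following dichotomy.

\begin{cor}\label{dich}
Every $G\in\cG$ is a blow-up of some $F_{\ell,k}$ or contains a tetrahedron.
\end{cor}

We prepare the proofs with two lemmas about a fixed vertex $z$.

\begin{lem}\label{link}
Let $P,Q$ be meridians. There are vertices $\alpha,\alpha'$ of level one such that none of $P(3),P^*(3),Q(3),Q^*(3)$ lies above both. For any such $\alpha,\alpha'$ there are $P'\in\{P,P^*\}$, $Q'\in\{Q,Q^*\}$ and a vertex $x\in I$ of level $t$, with $2\le t\le g-3$, such that
\begin{itemize}
\item[(i)] $x$ is adjacent to both $P'(t+1)$ and $Q'(t+1)$;
\item[(ii)] $x$ is adjacent to $P'(t-1)$ or $Q'(t-1)$ if $t\ge3$, and to $\alpha$ or $\alpha'$ if $t=2$.
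\end{itemize}
\end{lem}

\begin{proof}
Note that $P(3)\perp P^*(3)$ and $Q(3)\perp Q^*(3)$. By (O1), the pair $P(1),P^*(1)$ is as required unless both lie below, say, $Q(3)$. In that case we may assume by (O1) that $Q^*(1)\not\le P(3)$, and then the pair $P(1),Q^*(1)$ is as required.

Apply \eqref{count} to the list of $4k-2$ vertices consisting of $\alpha,\alpha'$ and all $P(t),Q(t)$ with $2\le t\le g-2$. Some vertex $x$ has three neighbors among these vertices and their antipodes. By (O3), $x$ is not adjacent to both $P(t)$ and $P^*(t)$ for such $t$, and likewise for $Q$. So at most two of the neighbors have the same level.

By (O2), after replacing $x$ by $\ov x$ if necessary, $x\in I$ has some level $t\ge2$, two of the neighbors have level $t+1$, and one has level $t-1$. The choice of $\alpha,\alpha'$ excludes $t+1=g-1$. This proves (i). If $t\ge3$, then the lower neighbor is not on the reverse of $P'$ or $Q'$, since the vertex of level two on that reverse would be opposite to itself. This proves (ii).
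\end{proof}

\begin{lem}\label{trace}
If $w,w'\in V(\Gamma(z))$ have incomparable traces, then $\Gamma(z)$ has a walk of length three from $w$ to $w'$.
\end{lem}

\begin{proof}
Take $\alpha\in A(w)\setminus A(w')$ and $\alpha'\in A(w')\setminus A(w)$. By (O4) there are meridians $P=z\alpha w\dots\ov{\alpha'}\,\ov z$ and $Q=z\alpha'w'\dots\ov\alpha\,\ov z$. Put $u=P^*(2)\ge\alpha'$ and $u'=Q^*(2)\ge\alpha$, so that $w\perp u$ and $w'\perp u'$. Each of $P(3),P^*(3),Q(3),Q^*(3)$ is opposite to $\alpha$ or $\alpha'$. Hence Lemma~\ref{link} applies to this pair and gives a vertex $x$.

By (ii), some vertex $y\le x$ of level two lies above $\alpha$ or $\alpha'$, say above $\alpha$. By (i), $y$ is opposite to one of $w,u$ and to one of $w',u'$. By (O1) it is opposite to neither $w$ nor $u'$. So $wuyw'$ is the required walk.
\end{proof}

We can now prove Lemmas~\ref{bip}, \ref{tri} and~\ref{tet}.

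\begin{proof}[Proof of Lemma~\ref{bip}]
Color each $\Gamma(z)$ properly with two colors. By Lemma~\ref{trace}, vertices of the same color have comparable traces. Let $C=v_0v_1\dots v_{2g-1}v_0$ be the lift of a cycle of length $g$.

\begin{claim}\label{dom}
Every vertex of $B$ has a neighbor on $C$.
\end{claim}

\begin{proof}
Otherwise there is a path $vxv_0$, say, where $v$ has no neighbor on $C$. By (O4), $v$ is a vertex of $\Gamma(v_0)$. Since $v_2$ and $v_{-2}$ are adjacent in $\Gamma(v_0)$, we may assume that $v$ has the color of $v_2$. As $v_1\in A(v_2)\setminus A(v)$, we get $x\in A(v)\subseteq A(v_2)$.

Now consider $\Gamma(x)$. It contains the edge $v_{-1}v_3$ and the vertex $v_1$. By (O4), $v_1$ has a neighbor $w$ in $\Gamma(x)$ whose trace contains $v$. This trace avoids $v_0$ and $v_2$, so it is incomparable with the traces of both $v_{-1}$ and $v_3$. No color is left for $w$, a contradiction.
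\end{proof}

\begin{claim}
$G$ is homomorphic to $C_{2k-1}$.
\end{claim}

\begin{proof}
Let $z=v_0$ and $Z=\{x:N(x)=N(z)\}$. Obtain $B'$ from $B$ by deleting $Z\cup N(z)$ and the antipodes of these vertices. Let $I'\subseteq V(B')$ be the set of vertices of $I$ with levels $2,\dots,g-2$. For $x\in I'$, every vertex of level two below $x$ is opposite to every vertex of level two below $\ov x$. So the former all have the same color, which we give to $x$. Then adjacent vertices of $I'$ have equal colors, and antipodes have different colors.

The cycle $C$ meets $I'$ in two monochromatic paths at distance four from each other. By Claim~\ref{dom}, a vertex at distance at least three from $\{z,\ov z\}$ has a neighbor on exactly one of these paths. Give it the color of that path; on $I'$ this agrees with the previous coloring. By (O4), the vertices of $B'$ outside $I'$ have distance at least four from $\{z,\ov z\}$. Hence all of $B'$ is colored, and every edge of $B'$ is monochromatic.

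Call one color red. Each vertex of $G$ outside the projection of $Z\cup N(z)$ has exactly one red lift $x$, and adjacent vertices have adjacent red lifts. Map this vertex to $t-1$, where $t$ is the largest integer with $t\le\min\{d(z,x),g-2\}$ and $t\equiv d(z,x)\pmod 2$. Map $N(z)$ to $0$ and $Z$ to $1$. A red vertex with a neighbor in $N(z)$ is sent to $1$, and by (O4) a red vertex with a neighbor in $N(\ov z)$ is sent to $2k-2$. So we have a homomorphism to the cycle on $\mathbb Z_{2k-1}$.
\end{proof}

Let $h=2k-1$, and let $\varphi:V(G)\to\mathbb Z_h$ be this homomorphism. Orient each edge from $u$ to $v$ if $\varphi(v)=\varphi(u)+1$, as in Guichard's criterion for circular colorings \cite{Gu}. Suppose that there is a directed cycle, and let $D$ be a shortest one. Its length is $qh$ with $q\ge2$. Each vertex has at most $q$ in-neighbors and at most $q$ out-neighbors on $D$. If a vertex has an in-neighbor $u$ and an out-neighbor $v$ on $D$, then by minimality $v$ comes exactly two steps after $u$, so it has just two neighbors on $D$. Thus every vertex has at most $q$ neighbors on $D$, contrary to \eqref{count}.

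So the orientation is acyclic. We can therefore choose nonnegative integers $f(v)\equiv\varphi(v)\pmod h$ that increase along all arcs, and $f$ is a homomorphism to $F_{\ell,k}$ for large $\ell$.

Let $\ell\ge2$ be least such that $G$ is homomorphic to $F_{\ell,k}$. The graph $F_{\ell,k}$ minus its last vertex is homomorphic to $F_{\ell-1,k}$, by reduction modulo $m=h(\ell-2)+2$ (cf.\ \cite{BH}). This is clear for $\ell=2$. For $\ell\ge3$ we need only check edges $ij$ with $i<m\le j$; here $0\le j-m\le h-2$ and $i\equiv j-m+1\pmod h$, as required. By vertex-transitivity, our homomorphism to $F_{\ell,k}$ is surjective. By maximality, $G$ is a blow-up of $F_{\ell,k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tri}]
Since $\Gamma(z)$ is triangle-free, no three vertices of level at least two are pairwise opposite. We refer to any such triple as a triangle.

Suppose first that $\Gamma(z)$ has a $5$-cycle. A {\it wheel} is a cyclic sequence $(u_1,\dots,u_5)$ in $I$ with levels $\ell_i\ge2$ and $u_i\perp u_{i+1}$ for all $i$. Put $r_i=d(u_i,\ov{u_{i+1}})=g-\ell_i-\ell_{i+1}$. Then $\sum r_i\ge g$ by \eqref{girth}. Also $r_i\ge1$, since for instance $u_1=\ov{u_2}$ would give $u_3\perp u_5$. Hence $\ell_i\le g-3$. A wheel is {\it optimal} if $\sum\ell_i$ is maximum, that is, if $\sum r_i$ is minimum.

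Given a wheel, choose $w_i\le u_i$ of level two. Then $w_i\perp w_j$ holds only for $j=i\pm1$. For such $i,j$, choose meridians $P_{ij}$ through $w_i,u_i,\ov{u_j},\ov{w_j}$, with $P_{ji}=P_{ij}^*$.

\begin{claim}\label{wheel}
If an optimal wheel has $r_i\ge2$, then one of the following holds:
\begin{itemize}
\item[(i)] $\ell_i=\ell_{i+1}=2$, and some wheel has levels $(g-3,2,2,g-3,2)$;
\item[(ii)] $r_i=2$, and in some optimal wheel two of the numbers $r_j$ equal one.
\end{itemize}
\end{claim}

\begin{proof}
Let $i=2$, and apply Lemma~\ref{link} to $P_{12}$ and $P_{34}$ to obtain $P',Q',x,t$. If $(P',Q')=(P_{12},P_{43})$, then $x,w_2,w_3$ is a triangle.

Suppose that $(P',Q')=(P_{21},P_{34})$. Then $x\perp w_1$ and $x\perp w_4$. So $x$ lies above neither $w_2$ nor $w_3$, and hence $t=2$. If $\ell_2\ge3$, then $x\le u_2$, and $x,w_3,w_4$ is a triangle. Thus $\ell_2=2$, and similarly $\ell_3=2$. The wheel $(\ov{P_{21}(3)},u_2,u_3,\ov{P_{34}(3)},x)$ gives (i).

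The two remaining cases are symmetric, so let $(P',Q')=(P_{21},P_{43})$. Then $x\perp w_1$ and $x\perp w_3$. In particular $x\not\ge w_4$, so $x$ is adjacent to $P_{21}(t-1)$ if $t\ge3$. Put $y=P_{43}(t+1)$. If $y\le u_4$, then $x,w_5,w_1$ is a triangle. Hence $y\ge u_4$.

If $t<g-\ell_1$, then $(u_1,x,\ov y,u_4,u_5)$ is a wheel whose sum of levels is larger by $r_2-1$, a contradiction. If $t>g-\ell_1$, then $w_5\le\ov{u_1}\le x$, so $w_5\perp w_3$, again a contradiction. So $t=g-\ell_1$. Now $(\ov{P_{21}(t+1)},x,\ov y,u_4,u_5)$ is a wheel whose sum of levels is larger by $r_2-2$. This gives (ii).
\end{proof}

If (i) never occurred, then all optimal wheels would have all $r_j\le2$, and by (ii) one of them would have $\sum r_j\le8<g$. So we may fix a wheel with levels $(g-3,2,2,g-3,2)$. Put $L=P_{15}$, $M=P_{45}$ and $P=P_{23}$. The vertices of levels $3,\dots,g-3$ on these meridians and their reverses have the following properties.
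\[
\begin{array}{l|cccccc}
 & L & L^* & M & M^* & P & P^*\\ \hline
\text{above} & w_1 & w_2,w_5 & w_4 & w_3,w_5 & w_2 & w_3\\
\text{opposite to} & w_2,w_5 & w_1 & w_3,w_5 & w_4 & w_3 & w_2
\end{array}
\]
List the vertices of these levels on $L,M,P$, and list $z$ twice. This makes $6k-10\ge4k-2$ entries. By \eqref{count}, some vertex $x$ has three neighbors among the entries and their antipodes. None of these neighbors can be $z$ or $\ov z$.

By (O3) and the table, the three neighbors do not all have the same level. So we may assume that $x$ has level $t$ with $4\le t\le g-4$, that two of the neighbors have level $t+1$, and that one has level $t-1$. If the lower neighbor is above $w_i$ and an upper one is opposite to $w_j$, then $j=i\pm1$. Up to the reflection exchanging $L,P$ with $M,P^*$, the table leaves two possibilities for the three neighbors:
\[
L(t-1),\ L(t+1),\ P^*(t+1)\qquad\text{or}\qquad P(t-1),\ P(t+1),\ L^*(t+1).
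\]
Replace $(u_1,u_2)$ by $(x,P(g-t-1))$ in the first case and by $(L(g-t-1),x)$ in the second. We obtain a wheel with levels $(s,g-1-s,2,g-3,2)$, where $3\le s\le g-4$. It has $\sum r_j=g$, so it is optimal. But $r_2+r_5=g-3\ge6$ and $\ell_1,\ell_2\ge3$, which contradicts Claim~\ref{wheel}.

Thus $\Gamma(z)$ has no closed walk of length five. By Lemma~\ref{trace}, vertices with a common neighbor in $\Gamma(z)$ have comparable traces. Suppose that $A_0,\dots,A_6$ are the traces along a closed walk of length seven. Then $A_i$ and $A_{i+2}$ are comparable for all $i$ modulo $7$. As $7$ is odd, we may assume that $A_0\subseteq A_2\subseteq A_4$. Then $A_5$ is comparable with $A_0$ but disjoint from $A_4$, which is impossible.

Finally, take $w$ with a minimal trace. The vertices whose traces contain $A(w)$ form an independent set of $\Gamma(z)$. Every other vertex is joined to $w$ by a walk of length three, so these vertices form an independent set as well.
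\end{proof}

\begin{proof}[Proof of Lemma~\ref{tet}]
Choose pairwise opposite $u_1,u_2,u_3$ with levels $\ell_i\ge2$ and $\ell_1+\ell_2+\ell_3$ maximum. Put $e=g-\ell_1-\ell_2-\ell_3$. Choose shortest paths $S_i$ from $z$ to $u_i$, the {\it spokes}. For $i\ne j$, choose meridians $P_{ij}$ that start with $S_i$ and end with $\ov{S_j}$, such that $P_{ji}=P_{ij}^*$. We call the vertices of $P_{ij}$ strictly between $u_i$ and $\ov{u_j}$ its {\it rim vertices}.

These paths define a homomorphism to $G$ from a subdivision $K$ of $K_4$, in which the side disjoint from the $i$th spoke has length $\ell_i+e$. The cycle of $K$ avoiding $z$ has length $g+2e$, so $e\ge0$. If $e=0$, then $K$ is a tetrahedron. The same construction applies to any three pairwise opposite vertices whose levels are at least two and add up to $g$; by Lemma~\ref{two}, none of these levels can equal two.

Suppose that $e\ge1$. Note that $|V(K)|=4k+e$. Let $\widetilde K$ be the double cover of $K$. We name its vertices after their images on the meridians, but regard them as distinct even if the images coincide.

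\begin{claim}\label{pairs}
Suppose that distinct vertices $y,y'$ of $\widetilde K$ have a common neighbor $x$ in $B$. Up to taking antipodes, permuting indices and exchanging $y,y'$, one of the following holds:
\begin{itemize}
\item[(i)] $y$ and $y'$ have a common neighbor in $\widetilde K$;
\item[(ii)] $e\ge2$, and $y=P_{12}(s)$ and $y'=P_{13}(s)$ are rim vertices with $s\ge\ell_1+3$;
\item[(iii)] $\ell_2=2$, $y=S_1(1)$ and $y'=P_{23}(3)$.
\end{itemize}
\end{claim}

\begin{proof}
If $y,y'$ lie on one of the isometric cycles $P_{ij}\cup P_{ji}$, then (i) holds. Otherwise let $s,s'$ be their levels, so that $|s-s'|\le2$. Up to symmetry there are three possibilities.

First, let $y\ne z$ lie on $S_1$, and let $y'$ be a rim vertex of $P_{23}$. The walk from $u_2$ through $y'$, $x$ and $y$ to $\ov{u_2}$ has length $g+2+s'-s-2\ell_2$. Hence $\ell_2=2$ and $s'=s+2$. Now $y,u_2,\ov{y'}$ are pairwise opposite, with levels $s$, $2$ and $g-s-2>\ell_3$. By Lemma~\ref{two}, $s=1$, which is (iii).

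Second, let $y$ and $y'$ be rim vertices of $P_{12}$ and $P_{23}$. The same argument gives $s=1$, which is now impossible.

Third, let $y$ and $y'$ be rim vertices of $P_{12}$ and $P_{13}$. By the choice of the $u_i$,
\begin{equation}\label{below}
\text{no vertex of level greater than $\ell_1$ lies below both $y$ and $y'$.}
\end{equation}
Hence $s=s'$. If $s=\ell_1+1$, then (i) holds. If $s=\ell_1+2$, then by \eqref{below} the cycle through $u_1$, $P_{12}(s-1)$, $y$, $x$, $y'$ and $P_{13}(s-1)$ is induced, contrary to Lemma~\ref{hex}. So $s\ge\ell_1+3$. The path $yxy'$ then shortens the odd cycle of length $g+2e$ by at least four, so $e\ge2$.
\end{proof}

\begin{claim}\label{triples}
If three vertices of $\widetilde K$ have a common neighbor $x$ in $B$, then they are the neighbors of a vertex of $\widetilde K$, or one of them is $S_i(1)$ or its antipode for some $i$ with $\ell_i=2$.
\end{claim}

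\begin{proof}
If all three pairs satisfy Claim~\ref{pairs}(i), then the first alternative holds, since $\widetilde K$ has girth at least eight.

Suppose that a pair $y,y'$ satisfies (iii). Then $x$ has level two, and the third vertex $y''$ has level one or three. In the former case $y''=S_2(1)$, because $y'\perp S_3(1)$. In the latter case write $y''=P_{ij}(3)$. For every such representation, (O1) gives $j\ne1$ and (O3) gives $j\ne2$. Hence $y''=P_{13}(3)\ne P_{12}(3)$, so $\ell_1=2$. In both cases the second alternative holds.

Suppose finally that no pair satisfies (iii), and that $y,y'$ satisfy (ii). By \eqref{below}, $y''$ does not have level $s-2$. It does not have level $s$ by (O3), since any three of the six meridians include two of the form $P_{ij},P_{jm}$, possibly with $m=i$. So $y''$ has level $s+2$ and is at distance two in $\widetilde K$ from both $y$ and $y'$. There is no such vertex.
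\end{proof}

Delete from $K$ the neighbor of $u_i$ on $S_i$ for $i=1,2,3$. If all $\ell_i\ge3$, delete also one neighbor of $z$. By Claim~\ref{triples}, every vertex of $G$ has at most two neighbors among the remaining vertices. By \eqref{count}, fewer than $4k-2$ vertices remain. Hence $e=1$ and all $\ell_i\ge3$.

Now only Claim~\ref{pairs}(i) can occur. So the neighbors in $K$ of any vertex of $G$ lie in a single set $N_K(y)$. To contradict \eqref{count}, it suffices to find a weighting of $K$ of total weight $|V(K)|-3=4k-2$ in which each $N_K(y)$ has weight at most two. Start with all weights equal to one, and number the vertices of each side from $0$.

If the length of some side is $2$ modulo $4$, give its odd positions the weights $0,2,0,\dots,2,0$. Otherwise every $\ell_i$ is $0$ or $3$ modulo $4$. Since $\sum\ell_i$ is even, the residues are $0,0,0$ or $0,3,3$. In both cases the three sides at some branch vertex have lengths divisible by $4$, and another side has length $1$ modulo $4$. Give the even positions of the former sides the weights $0,2,0,\dots,2,0$, and give the latter side the weights $0,0,2,2,\dots,2,2,0,0$.

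Either way the total weight has dropped by one, and only the neighborhoods of two branch vertices have weight more than two. Changing one weight from one to zero in each of these neighborhoods gives the required weighting. Hence $e=0$.
\end{proof}

\section{Graphs containing a tetrahedron}\label{sec:tetra}

The first lemma of this section determines which tetrahedra can occur.

\begin{lem}\label{adm}
Suppose that $G\in\cG$ contains a tetrahedron $T$. Then $T$ is admissible. Moreover, $3n\ge(6k-4)\delta(G)$ if $k$ is even, and $n\ge(2k-2)\delta(G)+4$ if $k$ is odd.
\end{lem}

The next two show that a tetrahedron controls the whole graph.

\begin{lem}\label{even}
If $k$ is even and $G\in\cG$ contains a tetrahedron $T$, then $G$ is homomorphic to $T$.
\end{lem}

\begin{lem}\label{odd}
If $k$ is odd and $G\in\cG$ contains a tetrahedron, then $G$ is homomorphic to an admissible tetrahedron or to $W_k$.
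\end{lem}

\begin{proof}[Proof of Lemma~\ref{adm}]
By Lemma~\ref{two}, all sides have length at least three. By Lemma~\ref{box}, the neighbors in $T$ of any vertex of $G$ then lie in a single set $N_T(y)$. So \eqref{count} applies to every weighting $\omega$ of $T$ with $\omega(N_T(y))\le2$ for all $y$.

If two disjoint sides have length $2$ modulo $4$, give their odd positions the weights $0,2,0,\dots,2,0$, and give all other vertices weight one. The total is $4k-2$, a contradiction.

Otherwise, for $0\le\beta\le2$, weight each side periodically as follows, according to its length modulo $4$:
\[
0:\ \beta,\,1,\,2-\beta,\,1,\dots\qquad 1:\ \beta,\,\beta,\,2-\beta,\,2-\beta,\dots\qquad 3:\ \beta,\,2-\beta,\,2-\beta,\,\beta,\dots
\]
All branch vertices get weight $\beta$. For the types $\{0,0,1\}$, $\{1,1,3\}$, $\{1,1,1\}$ and $\{3,3,3\}$, take $\beta=0$, $0$, $\frac23$ and $\frac43$, respectively. Then every $N_T(y)$ has weight exactly two, so $2\omega(V(T))+4\beta=8k$. In the first three cases $\omega(V(T))>4k-2$, a contradiction. As $g$ is odd, $T$ is admissible. In the fourth case $\omega(V(T))=4k-\frac83$, which gives the bound for even $k$.

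For odd $k$ take $\beta=0$, but give weight one to the inner vertices of the sides of length $3$ modulo $4$. For type $\{0,0,3\}$, change the weights of the first and last inner vertices of these sides to zero. For both types, every $N_T(y)$ has weight at most two and $\omega(V(T))=4k-4$. Since $T$ is induced and its branch vertices have weight zero,
\[
(4k-4)\delta(G)\le\sum_{x\in V(G)}\omega(N(x))\le2(n-4k)+2(4k-4)=2n-8.\qedhere
\]
\end{proof}

The proofs of Lemmas~\ref{even} and~\ref{odd} share some notation. Fix a tetrahedron $T$ in $G$, of type $\{0,0,3\}$ if $G$ contains one of this type. Let $\Sigma\subseteq B$ be its double cover. For $v\in V(B)$, let $U$ be the set of the $4k$ vertices of $\Sigma$ with the parity of $v$, and let $Y(v)\subseteq U$ consist of those having a common neighbor with $v$. By Lemma~\ref{box},
\begin{equation}\label{diam}
\|p-q\|\le4\quad\text{for all }p,q\in Y(v).
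\end{equation}
A {\it packing} is a set of $2k-2$ vertices of $U$, no two of which have a common neighbor in $\Sigma$. By Lemma~\ref{box}, their neighborhoods in $G$ are pairwise disjoint. Since $G$ has no $2k-1$ pairwise disjoint neighborhoods,
\begin{equation}\label{pack}
Y(v)\text{ meets every packing.}
\end{equation}

A vertex $y$ of $\Sigma$ is an {\it anchor} of $v$ if $N_\Sigma(y)\subseteq Y(v)$. A {\it substitute} for $y$ is a vertex of $B$ adjacent to all of $N_\Sigma(y)$. If $y$ is an anchor of $v$, then $v$ is adjacent to a substitute for $y$. Indeed, either $v$ is adjacent to $y$, or by Lemma~\ref{hex} the nonempty sets $N(v)\cap N(p)$ with $p\in N_\Sigma(y)$ form a chain.

A {\it rung} is a pair $y,y'$ of inner vertices of distinct parallel sides with $\|y-y'\|=3$, such that some substitutes for $y$ and $y'$ are joined by a walk of length three. Suppose that such a $y$ is at distance $s\ge2$ from an end of its side. Then $(*)$, applied to the face through $y$ perpendicular to $y-y'$, gives a copy of $T_{s,g-3-s,3}$. This copy is admissible by Lemma~\ref{adm}. On a side of odd length we can choose $s$ even. The choice of $T$ therefore gives the first of the following two facts.
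\begin{itemize}
\item[(R1)] Rungs exist only if $T$ has type $\{0,0,3\}$ and a side of length three. The distance from a vertex of a rung to an end of its side is never $2$ modulo $4$.
\item[(R2)] If there are no rungs and $y$ is an anchor of $v$, then $d_\Sigma(y,q)\le3$ for all $q\in Y(v)$.
\end{itemize}
For (R2), apply \eqref{diam} to $q$ and each vertex of $N_\Sigma(y)$. This gives $\|y-q\|\le3$, and if $d_\Sigma(y,q)>3$, then $y,q$ is a rung.

\begin{proof}[Proof of Lemma~\ref{even}]
Here $T$ has type $\{3,3,3\}$ and there are no rungs. For $m\in V(\Sigma)$, let $S(m)$ be the set of vertices at distance two from $m$ in $\Sigma$.

\begin{claim}\label{sphere}
For every $v\in V(B)$ there is $m\in U$ with $S(m)\subseteq Y(v)$.
\end{claim}

\begin{proof}
Weight each side of $T$ periodically by $2,1,1,2,\dots$. The total weight is $6k-4$, and every $N_T(y)$ has weight three. Add weight one at $v$. Then \eqref{count} with $r=3$ shows that $v$ has an anchor $y$.

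By (R2), all vertices of $Y(v)$ are at distance one or three from $y$ in $\Sigma$. Suppose that $q,q'\in Y(v)$ are at distance three from $y$, through different neighbors of $y$. By \eqref{diam}, the resulting path of length six is not monotone. So up to symmetry $q=(1,0,0)$, $y=(0,2,0)$ and $q'=(2,3,0)$. Then $(1,3,0)$ is an anchor of $v$ and forms a rung with $q$, a contradiction. Hence $Y(v)\subseteq\{m\}\cup S(m)$ for some neighbor $m$ of $y$. By \eqref{pack}, it suffices to find, for each $r\in S(m)$, a packing that avoids $(\{m\}\cup S(m))\setminus\{r\}$.

Each side has exactly one end in $U$. Number its vertices $0,\dots,l$ from that end. To take the side {\it plainly} means to select the positions $4,8,\dots,l-3$. To take it {\it fully} means to select $2,6,\dots,l-1$, which is one vertex more. Taking all sides plainly selects $2k-8$ vertices. For a side $zu$ with $z\in U$, we thus have two packings.
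\begin{itemize}
\item $X(u)$: select the three corners in $U\setminus\{\ov u\}$, take the sides at $\ov u$ fully, and take the other sides plainly.
\item $X(z,u)$: select the two corners in $U\setminus\{z,\ov u\}$, take $zu$ and the sides at $\ov u$ fully, and take the other sides plainly.
\end{itemize}
The packing $X(u)$ avoids $N_\Sigma(u)$. For $4\le4i\le l-3$, we may move its vertices at positions $4i,\dots,l-3$ of $zu$ two steps towards $u$. This gives a packing avoiding the positions $4i-2$ and $4i$ of $zu$.

Let $zu'$ be another side at $z$, now with $l$ denoting its length. For $0\le4i\le l-3$, we may move the vertices of $X(z,u)$ at positions $4,\dots,4i$ of $zu'$ two steps towards $z$. This gives a packing that avoids the positions $4i$ and $4i+2$ of $zu'$, and whose only vertex in $N_\Sigma(u')$ lies on the side from $\ov u$ to $u'$.

These packings cover all cases. If $m$ is a corner and $r$ lies on the side $mu$, use $X(m,u)$. If $m$ has a position between $2$ and $l-3$, then we have to avoid two consecutive even positions, and one of the modified packings does so. Finally, let $m$ have position $l-1$ on a side $zu'$. If $r$ lies on this side, use $X(u')$. Otherwise choose $u$ so that $r$ lies on the side from $\ov u$ to $u'$, and use the modification of $X(z,u)$ with $4i=l-3$.
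\end{proof}

Choose $f(v)=m$ as in Claim~\ref{sphere}, with $f(\ov v)=\ov{f(v)}$. Let $vv'$ be an edge of $B$, and suppose that $f(v)$ and $f(v')$ are not adjacent. Then $\|f(v)-f(v')\|\ge3$, so the even number $D=d_\Sigma(f(v'),f(\ov v))$ is at most $g-3$ by Lemma~\ref{box}. Claim~\ref{sphere} gives $d(v',\ov v)\le\max\{D,6\}\le g-3$, which contradicts \eqref{girth}. Thus $f$ projects to a homomorphism from $G$ to $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{odd}]
Write $T=T_{a,b,c}$, where $c\equiv3$ and $(a,b)\equiv(1,3)$ or $(0,0)\pmod4$. We call the third direction vertical. Let $H$ be the set of vertices of $\Sigma$ whose distance from neither end of their side is $2$ modulo $4$. Every component of $\Sigma[H]$ is a path on two or three vertices containing at most one corner.

\begin{claim}\label{anchor}
Every $v\in V(B)$ has an anchor in $H$.
\end{claim}

\begin{proof}
Suppose not, and put $Y=Y(v)$. We orient each side of $\Sigma$ as a directed path. For type $\{1,3,3\}$, direct the sides of length $a$ away from their end in $U$, and the other sides towards their end in $U$. The four faces containing sides of length $a$ become directed cycles. For type $\{0,0,3\}$, we may assume that the bottom corners lie in $U$. Orient the bottom and top faces cyclically and the vertical sides downwards.

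In both cases the corners in $U$ have outdegree one, and the other corners have indegree one. There is a labeling $\rho:V(\Sigma)\to\mathbb Z_4$ that increases by one along each arc, with value $0$ at the corners in $U$ and value $1$ at the other corners. The vertices with label $1$ lie in $H$. Their neighborhoods partition $U$, so there are $2k-2$ of them.

Let $Y_2$ be the set of vertices of $Y$ with label $2$. Call a vertex {\it free} if an infinite directed walk in $\Sigma-Y_2$ starts there. For each vertex $y$ with label $1$, select a free out-neighbor of $y$ if $y$ is free, and the in-neighbor of $y$ otherwise. Every vertex with label other than $1$ has outdegree one. Hence the selected vertices with label $0$ are not free, and no vertex with label $3$ has both its neighbors selected. So we have a packing. By \eqref{pack}, some $p\in Y$ with label $0$ is not free. We show that this is impossible.

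The out-neighbor $p^+$ of $p$ is not an anchor, so some out-neighbor of $p^+$ lies outside $Y$. By \eqref{diam}, every monotone directed path from $p$ through such an out-neighbor avoids $Y_2$.

\case{1} $T$ has type $\{1,3,3\}$.

By symmetry we may assume that the origin lies in $U$, and that $p=(s,0,0)$ with $0<s<a$ or $p=(0,s,0)$ with $0\le s<b$. In both cases $4\mid s$.

Let $p=(s,0,0)$. There are monotone directed paths from $p$ to $(a,b,0)$ and to $(a,0,c)$, and at least one of them avoids $Y_2$. They end on the directed faces $x_2=b$ and $x_3=c$, respectively. By \eqref{diam}, these faces can meet $Y_2$ only in $(s-1,3,0)$ and $(s-1,0,3)$, respectively. As $p$ is not free, we may assume that $(s-1,3,0)\in Y$. Then $(s-1,0,3),(a,0,1)\notin Y$ by \eqref{diam}. So the second path and the face $x_3=c$ show that $p$ is free.

Let $p=(0,s,0)$. Then $p^+$ is not a corner. Since $a\ge5$, the directed face $x_3=0$ can meet $Y_2$ only in $(0,s+2,0)$. So this vertex lies in $Y$, and $(0,s+1,0)$ is an anchor. By (R1) and (R2), $Y$ misses the face $x_3=c$. The monotone directed path from $p$ to $(a,0,c)$ now shows that $p$ is free.

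\case{2} $T$ has type $\{0,0,3\}$.

Suppose that $p$ is not on the top face. Walk down to the bottom face and then around it. All coordinates of $p$ are divisible by $4$. So a vertex of $Y_2$ on this walk has $\ell_1$-distance $2$ modulo $4$ from $p$, and hence distance exactly two. Its common neighbor with $p$ would be an anchor in $H$. Thus $p$ is free.

So we may assume that $p=(s,0,c)$ with $s\equiv3\pmod 4$, on a side directed towards $(a,0,c)$. There are monotone directed paths from $p$ to $(a,0,0)$ and, through $(a,b,c)$, to $(a,b,0)$. At least one of them avoids $Y_2$, so the bottom face meets $Y_2$. By \eqref{diam}, $c=3$ and $(s-1,0,0)\in Y$. The top face meets $Y_2$ as well, and \eqref{diam} now forces $(s-2,0,3)\in Y$. Then $(s-1,0,3)$ is an anchor and forms a rung with $(s-1,0,0)$. This contradicts (R1) and proves the claim.
\end{proof}

We next define the target graph. Suppose that $T$ has type $\{0,0,3\}$ and $c=3$. Number the $4k-4$ vertices of the bottom face cyclically, starting at a corner. Call a position {\it used} if it is a corner or belongs to a rung. No two used positions differ by $2$ modulo $4$: otherwise the substitutions could be made simultaneously, and $(*)$ would give a tetrahedron that is not admissible. After reversing the numbering if necessary, all used positions are therefore $0$ or $1$ modulo $4$.

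Let $\Sigma^+$ be the subgraph of the lattice $\mathbb Z^3$ induced by $\Sigma$ and the vertical segments of length three over all positions that are $0$ or $1$ modulo $4$. This is the double cover of $W_k$. If $T$ has type $\{1,3,3\}$ or $c>3$, then there are no rungs, and we put $\Sigma^+=\Sigma$. It remains to find a homomorphism $f:B\to\Sigma^+$ that commutes with the antipode.

By Claim~\ref{anchor}, choose anchors $\eta(v)\in H$ with $\eta(\ov v)=\ov{\eta(v)}$. If $D=d_\Sigma(\eta(v'),\eta(\ov v))$, then $d(v',\ov v)\le\max\{D+2,5\}$. Since $g\ge11$, Lemma~\ref{box} and \eqref{girth} give
\begin{equation}\label{lip}
\|\eta(v)-\eta(v')\|\le d(v,v')+2\quad\text{whenever }d(v,v')\le4.
\end{equation}
So the anchors of adjacent vertices are at $\ell_1$-distance one or three. Call the edge {\it short} or {\it long} accordingly. No vertex of $H$ is at distance two from a corner. Hence the anchors of a long edge are joined by a straight segment of $\Sigma^+$, which lies in a side or comes from a rung.

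Consider a walk $v_0\dots v_j$ in $B$ whose last edge is long and whose other edges are short. It determines a lattice walk, namely $\eta(v_0)\dots\eta(v_{j-1})$ followed by the segment to $\eta(v_j)$. If this lattice walk never immediately reverses a step, we call $v_0\dots v_j$ a {\it track} from $v_0$. The track {\it points to} the second vertex of the lattice walk.

\begin{claim}\label{track}
If two tracks from the same vertex point to different vertices, then their lengths are one and two, both their segments are vertical, and one segment comes from a rung.
\end{claim}

\begin{proof}
Let $j,j'$ be the lengths. The two lattice walks combine into a non-reversing walk of length $j+j'+4$. It consists of a segment, a path in $\Sigma[H]$ and another segment. Thus $j+j'\le4$, and by \eqref{lip} the walk is not monotone. It has at most one inner corner, so one of the segments comes from a rung. Then $c=3$, and the middle path is horizontal. If the other segment were horizontal, the walk would be monotone. So both segments are vertical, and they lie over distinct used positions. These positions are not at distance two, so the middle path is a single edge.
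\end{proof}

Now define $f$. If $v$ is incident with a long edge, let $f(v)$ be the vertex to which this track of length one points. Otherwise, if there is a track from $v$, let $f(v)$ be the vertex to which it points. Both rules are unambiguous by Claim~\ref{track}. If there is no track from $v$, put $f(v)=\pi(\eta(v))$. Here $\pi$ assigns to each vertex of $H$ a neighbor in $\Sigma[H]$, and is chosen to commute with the antipode. In all cases $f(v)$ is adjacent to $\eta(v)$ in $\Sigma^+$.

Let $vv'$ be an edge of $B$. If it is long, then $f(v)$ and $f(v')$ are the two inner vertices of its segment, so they are adjacent. Let it be short, and put $y=\eta(v)$ and $y'=\eta(v')$. If $f(v)=y'$ or $f(v')=y$, then $f(v)$ and $f(v')$ are adjacent, so assume that neither holds. One of $y,y'$ is a leaf of $\Sigma[H]$, so $\pi(y)=y'$ or $\pi(y')=y$. Hence we may assume that a track from $v$ points to $f(v)\ne y'$.

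Putting $v'$ in front of this track gives a track from $v'$ that points to $y\ne f(v')$. By Claim~\ref{track}, both $v$ and $v'$ are incident with long edges having vertical segments, and $yy'$ is horizontal. So $f(v)f(v')$ is a vertical translate of $yy'$, and it is an edge of $\Sigma^+$. This completes the proof of Lemma~\ref{odd}.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{exact}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G$ is bipartite, then it is homomorphic to $F_{1,k}$. Otherwise we may add edges until $G\in\cG$. The theorem now follows from Corollary~\ref{dich} and Lemmas~\ref{adm}, \ref{even} and~\ref{odd}.
\end{proof}

For the sharpness statements we need the following facts. The observation that tetrahedra are not homomorphic to any $F_{\ell,k}$, and the use of their unbalanced blow-ups as examples, go back to Ebsen and Schacht \cite{ES}. We give the short proofs.

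\begin{lem}\label{examples}
\begin{itemize}
\item[(i)] The tetrahedra and $W_k$ have odd girth at least $2k+1$. No tetrahedron is homomorphic to any $F_{\ell,k}$.
\item[(ii)] For every $t\ge1$, an admissible tetrahedron has a blow-up with $(n,\delta)=((6k-4)t,3t)$ if $k$ is even, and with $(n,\delta)=((2k-2)(t+1)+4,t+1)$ if $k$ is odd.
\item[(iii)] For odd $k$, the graph $W_k$ has blow-ups with $\delta>\frac n{2k-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The odd cycles of a tetrahedron are its four subdivided triangles, which have length $g$. In the double cover $\Sigma^+$ of $W_k$, a walk between antipodes has at least $2k-2$ horizontal steps. It must visit the top or bottom face, so it also has at least three vertical steps.

Suppose that a tetrahedron is mapped to $F_{\ell,k}$, and orient each edge towards the larger image. This orientation is acyclic. Along each subdivided triangle, the number of forward edges minus the number of backward edges is an odd multiple of $2k-1$, and hence equals $\pm(2k-1)$. Traverse the four triangles so that each edge is used once in each direction. Then two of them have value $2k-1$. Their symmetric difference is a cycle of value $4k-2$ and length at most $2g-4=4k-2$. So it is a directed cycle, a contradiction.

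(ii) For even $k$, use the class sizes $2t,t,t,2t,\dots$ along each side. For odd $k$, let $D$ consist of the positions $0,3$ modulo $4$ on the sides of length $3$ modulo $4$, and the positions $0,1$ modulo $4$ on the other sides. For type $\{0,0,3\}$, the latter sides are numbered in the same direction around the cycle they form. Every vertex has exactly one neighbor in $D$, and $|D|=2k-2$. Replace each vertex of $D$ by $t$ vertices.

(iii) Every vertex of $W_k$ has a neighbor among the $2k-2$ vertices $v_i$ with $i\equiv0,1\pmod4$. Replace each of these by $t$ vertices, with $t$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Add edges until $G\in\cG$; this does not decrease the minimum degree. By Corollary~\ref{dich}, $G$ now contains a tetrahedron, and Lemma~\ref{adm} gives the bounds. The tetrahedron $T_{3,3,2k-5}$ is admissible for every $k\ge4$, so by Lemma~\ref{examples} the bounds are attained for infinitely many $n$.
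\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume that $G\in\cG$. In (i) and (ii), Lemma~\ref{adm} shows that $G$ contains no tetrahedron. So $G$ is a blow-up of some $F_{m,k}$. Summing the degrees of one vertex from each class gives
\[
\delta(G)\le\frac{mn}{(2k-1)(m-1)+2}.
\]
The right-hand side decreases with $m$. Hence $m\le\ell$ in (i) and $m\le2k-3$ in (ii). This suffices, since $F_{m,k}\subseteq F_{m+1,k}$. The balanced blow-ups of $F_{\ell+1,k}$ and the graphs in Lemma~\ref{examples}(ii) show that the constant in (i) is best possible.

For (iii), note that $F_{\ell,k}$ is homomorphic to $C_{2k-1}$. The tetrahedra and $W_k$ are triangle-free with maximum degree three, so they are $3$-colorable by Brooks' theorem.
\end{proof}

Finally, the constant in Theorem~\ref{main} is best possible. In $T_{2,2,2k-3}$, replace each vertex of a cycle of length $4k-2$ by $t$ vertices. The resulting graph has minimum degree $2t=\frac{n-2}{2k-1}$. Each graph listed in Theorem~\ref{main} is a subgraph of a member of $\mathcal G_{n',k}$ for some $n'$. By Lemmas~\ref{box} and~\ref{two}, our graph is homomorphic to none of them.

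\section{Concluding Remarks}

Together with \cite{BT} and \cite{LS}, Theorem~\ref{main} describes the graphs with odd girth at least $2k+1$ and $\delta(G)>\frac n{2k-1}$, up to homomorphism, for every $k\ge2$. Only for $k=2$ does this class contain $4$-chromatic graphs.

By \cite{BFMPS}, $3$-colorability persists below $\frac n{2k-1}$ when $k$ is large. It would be interesting to know whether this holds for every $k\ge3$, and whether an explicit list of images still exists slightly below $\frac n{2k-1}$. The last example of Section~\ref{sec:proof} shows that such a list has to accommodate tetrahedra with a side of length two, whose absence underlies our proof.

\begin{thebibliography}{99}
\bibitem{AES} B. Andr\'asfai, P. Erd\H os and V. T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, {\it Discrete Math.} 8 (1974), 205--218.
\bibitem{BFN} L. Beaudou, F. Foucaud and R. Naserasr, Smallest $C_{2l+1}$-critical graphs of odd-girth $2k+1$, arXiv:1610.03685.
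\bibitem{BH} J. A. Bondy and P. Hell, A note on the star chromatic number, {\it J. Graph Theory} 14 (1990), 479--482.
\bibitem{BFMPS} J. B\"ottcher, N. Frankl, D. Mergoni Cecchelli, O. Parczyk and J. Skokan, Graphs with large minimum degree and no small odd cycles are $3$-colourable, arXiv:2302.01875.
\bibitem{BR} S. Brandt and E. Ribe-Baumann, Graphs of odd girth 7 with large degree, {\it Electron. Notes Discrete Math.} 34 (2009), 89--93.
\bibitem{BT} S. Brandt and S. Thomass\'e, Dense triangle-free graphs are four-colorable: a solution to the Erd\H os--Simonovits problem, manuscript.
\bibitem{CJK} C. C. Chen, G. P. Jin and K. M. Koh, Triangle-free graphs with large degree, {\it Combin. Probab. Comput.} 6 (1997), 381--396.
\bibitem{ES} O. Ebsen and M. Schacht, Homomorphism thresholds for odd cycles, {\it Combinatorica} 40 (2020), 39--62.
\bibitem{Gu} D. R. Guichard, Acyclic graph coloring and the complexity of the star chromatic number, {\it J. Graph Theory} 17 (1993), 129--134.
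\bibitem{H} R. H\"aggkvist, Odd cycles of specified length in non-bipartite graphs, in {\it Graph Theory (Cambridge, 1981)}, North-Holland, 1982, 89--99.
\bibitem{HJ} R. H\"aggkvist and G. P. Jin, Graphs with odd girth at least seven and high minimum degree, {\it Graphs Combin.} 14 (1998), 351--362.
\bibitem{J} G. P. Jin, Triangle-free graphs with high minimal degrees, {\it Combin. Probab. Comput.} 2 (1993), 479--490.
\bibitem{LS} S. Letzter and R. Snyder, The homomorphism threshold of $\{C_3,C_5\}$-free graphs, {\it J. Graph Theory} 90 (2019), 83--106.
\bibitem{LW} X. Lu and S. Wang, On the structure of dense graphs with given odd girth, arXiv:2607.04323.
\bibitem{MS} S. Messuti and M. Schacht, On the structure of graphs with given odd girth and large minimum degree, {\it J. Graph Theory} 80 (2015), 69--81.
\end{thebibliography}

\end{document}
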